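# Sample-and-retune: Replacing a noisy channel by noiseless bits without common randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-way information transfer is studied, in which the receiver must answer a question about the sender's input and the sender does not know the question. Transmission, identification and all of Ahlswede's partition models are special cases. The problem is first examined for discrete memoryless channels. It is shown that every task solvable with $n$ uses of a channel of capacity $C$ is solvable with $nC+\log s+o(n)$ noiseless nats and no common randomness, where $s$ bounds the number of acceptable answers. Separation is therefore optimal to first order for every family of functions, whatever its size. Tasks with $s=e^{n\kappa}$ are considered next. For the Gaussian channel with power $P$, the worst-case noiseless rate is exactly $C+\kappa$ up to a threshold and $\operatorname{arsinh}\sqrt{P(1-e^{-2\kappa})}$ beyond it. For the binary symmetric channel it is $C+\kappa$ up to a threshold. On both channels, separation fails for every $\kappa>0$.

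## I. Introduction

Whether a noisy channel is worth exactly its capacity in noiseless bits is one of the basic questions of information theory. Shannon answered it for the transmission of messages. Ahlswede and Dueck [1] introduced identification, where the receiver only tests whether a message of its choice was sent. Their codes are doubly exponential in size, yet the governing constant is again $C$. Han and Verdú [2] explained this through the approximation of output statistics.

Ahlswede [3] then proposed a general model. A family of partitions of the message set is given, and the receiver must find the part containing the message in whichever partition it selects. He obtained results for particular families. Zhu and Frey [4] recently treated Boolean functions of bounded Hamming weight, with bounds that differ by a factor of up to two, and left the computation of several functions at once for future work. These converses count messages or decoding sets and depend on the family at hand.

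A different line of work simulates the channel itself. By the reverse Shannon theorem [5], rate $C$ suffices if common randomness is free. Without common randomness, the rate rises to Wyner's common information [6]–[8]. Newman's theorem [9] allows the sender to transmit a short seed instead, but the seed grows with the number of questions and can cost as much as the message.

### A. System under investigation

We place no restriction on the number of inputs or questions, and we allow several answers to be acceptable. Both parties may randomize privately, but they share no randomness. We ask how large a noiseless message must be in order to solve every task that $n$ channel uses can solve. If rate $C$ is enough, joint coding never beats a noiseless protocol followed by a channel code. To our knowledge, this has not been decided even for arbitrary families of Boolean functions.

### B. Main contributions

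We show that rate $C$ is enough whenever the number of acceptable answers is subexponential. This covers every family of partitions in Ahlswede's model. To first order, the channel then enters only through $C$, and the task only through its noiseless one-way communication complexity. In our strategy the sender points to one of a fixed list of sampled channel outputs, and the receiver re-optimizes its rule for that list. We call this *sample-and-retune*.

We then determine the exact price of exponentially many acceptable answers on the Gaussian channel. The resulting curve joins Shannon's capacity to Wyner's common information. The converse is strong, and it also shows that our general upper bound is attained by the binary symmetric channel (BSC).

Section II treats discrete memoryless channels. Section III explains what changes for exponentially many acceptable answers, and Section IV analyzes the Gaussian channel and the BSC. Section V concludes.

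## II. Information transfer over discrete memoryless channels

Logarithms are natural, $[k]=\{1,\dots,k\}$, and all sets and maps are assumed measurable.

### A. System model

**Definition 1.** A *task* consists of an input set $\mathcal I$, a question set $\mathcal J$, a finite answer set, and a set of admissible pairs $(i,j)$. Each admissible pair has a set $S(i,j)$ of acceptable answers. The *ambiguity* of the task is $\max|S(i,j)|$.

Families of partitions, and families of total or partial functions, have ambiguity one.

A *rule* is a stochastic map from channel outputs to answers. A *code* over a channel $W$ assigns a distribution on channel inputs to each $i$ and a rule to each $j$. It has error $\lambda$ if the answer is acceptable with probability at least $1-\lambda$ for every admissible pair. We write $N_\lambda$ for the least alphabet size of a noiseless channel over which the task has a code of error $\lambda$. Thus $\log N_\lambda$ is the private-coin one-way communication complexity.

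**Definition 2.** $M(W,s,\varepsilon)$ is the least $M$ with the following property. For every $\lambda$, every task of ambiguity at most $s$ with a code of error $\lambda$ over $W$ satisfies $N_{\lambda+\varepsilon}\le M$.

### B. Lower bound and a motivating example

Transmitting one of $N$ messages is a task of ambiguity one. With $M$ noiseless symbols, its average success probability is at most $M/N$. The channel coding theorem therefore gives, for all $\varepsilon<1$ and all $s_n\ge 1$,
$$\liminf_{n\to\infty}\tfrac1n\log M(W^n,s_n,\varepsilon)\ge C.\tag{1}$$

To see the difficulty in the other direction, let $i\in[N]$ and let the question be whether $i$ lies in a given set of size $w$. With common randomness, a hash with $O(w)$ values suffices. Newman's argument retains $O(w\log N)$ hash functions and keeps the receiver's rules, which leads to $O(w^2\log N)$ messages. In contrast, the one-probe membership scheme of Buhrman et al. [10] amounts to a code with $O(w\log N)$ messages. Its receiver adjusts its rule to the few random choices that were retained. We show next that such an adjustment is possible for every task.

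### C. Separation theorem

The strategy has three components: truncation of the likelihood ratio, sampling of outputs, and retuning of the rules.

**Theorem 1.** For every discrete memoryless channel $W$ with capacity $C$ there is a constant $K_W$ such that, for all $n\ge2$ and $s\ge1$,
$$\log M(W^n,s,1/n)\le nC+\log s+K_W\sqrt{n\log n}.$$

The proof uses two lemmas. A *game* $\pi$ is a finitely supported distribution of a pair $(x,S)$, where $x$ is a channel input and $S$ is a set of answers. It is *$s$-sparse* if always $|S|\le s$. Its value $v(W,\pi)$ is the largest probability, over all rules, that the answer lies in $S$ when $x$ is sent over $W$.

**Lemma 1.** Let $W$ have a finite input set $\mathcal X$ and output densities $L_x$ with respect to a probability measure $Q$. Let $\varepsilon\in(0,1)$ and $B\ge1$ satisfy $W(L_x>B\mid x)\le\varepsilon$ for all $x$. For $k\ge2$ and $s\geq 1$, put $\Lambda=\log|\mathcal X|+s\log(2k)$. Suppose that $M\ge2$ and
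$$\frac{M}{(\log M)^2}\ge K_0\,\frac{B\Lambda\log(2k)}{\varepsilon^2},\tag{2}$$
where $K_0$ is an absolute constant. Then there is a stochastic map $E:\mathcal X\to[M+1]$ such that
$$v(E,\pi)\ge v(W,\pi)-3\varepsilon$$
for every $s$-sparse game that uses at most $k$ answers.

*Proof.* See Appendix A.

**Lemma 2.** Let $W$ have a finite input set. If a stochastic map $E$ into $[M]$ satisfies $v(E,\pi)\ge v(W,\pi)-\varepsilon$ for all $s$-sparse games, then $M(W,s,\varepsilon)\le M$.

*Proof.* Take a code of error $\lambda$. On input $i$, the new sender draws $x$ as in that code and transmits $m\sim E(\cdot|x)$.

Fix $j$. Each admissible $i$ defines a game $\pi_i$, in which $x$ is drawn as above and $S=S(i,j)$. Every mixture $\pi$ of these games has $v(W,\pi)\ge1-\lambda$, and hence $v(E,\pi)\ge1-\lambda-\varepsilon$. The success probability is bilinear in $\pi$ and in the rule on $[M]$. Both range over bounded convex sets of finite dimension, and the set of rules is compact. By the minimax theorem, a single rule succeeds with probability at least $1-\lambda-\varepsilon$ in every $\pi_i$. This rule is used for question $j$. ∎

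*Proof of Theorem 1.* Let $\mathcal Y$ be the output alphabet, with $|\mathcal Y|\ge2$. We may assume $s\le|\mathcal Y|^n$, since otherwise the sender can generate the channel output and transmit it.

Let $Q^*$ be the capacity-achieving output distribution, so that $D(W(\cdot|x)\|Q^*)\le C$ for every letter $x$. With $Q=(Q^*)^n$, the variable $\log L_x$ is a sum of $n$ independent bounded terms with means at most $C$. By Hoeffding's inequality, the hypothesis of Lemma 1 holds with
$$\varepsilon=\frac1{3n},\qquad \log B=nC+O(\sqrt{n\log n}).$$

Take $k=|\mathcal Y|^n$. Then $\Lambda=O(sn)$, so (2) holds with $\log M=\log B+\log s+O(\log n)$.

In any $s$-sparse game, some optimal rule for $W^n$ is deterministic and hence uses at most $k$ answers. Deleting all other answers from the sets $S$ preserves the value for $W^n$ and cannot increase the value for $E$. The conclusion of Lemma 1 therefore holds for all $s$-sparse games, and Lemma 2 applies. ∎

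**Corollary 1 (separation).** Let $C>0$ and $0<\lambda'<\lambda<\lambda''<1$. Let $n$ be the least blocklength at which a task of ambiguity $s$ has a code of error $\lambda$. Then
$$\log N_{\lambda''}-\log s-o(n)\le nC\le\log N_{\lambda'}+o(n),$$
and the $o(n)$ terms do not depend on the task.

*Proof.* The first inequality follows from Theorem 1. Fix $\delta>0$ and let $n$ be large. If $\log N_{\lambda'}\le(n-1)(C-\delta)$, a channel code carries the noiseless message in $n-1$ uses with total error at most $\lambda$. This contradicts the minimality of $n$. ∎

### D. Remark

Two further consequences do not involve Definition 2 directly.

First, apply Lemma 1 with $s=k$, and apply the minimax theorem to the difference of the two success probabilities. We obtain one encoder, of size $\exp(nC+\log k+o(n))$, under which the answer of every $k$-ary rule can be reproduced to within $1/n$ in total variation, for all inputs. This is a reverse Shannon theorem without common randomness for $k$-deficiency in the sense of [11].

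Second, suppose that a public-coin one-way protocol with $M_0$ messages computes a Boolean function with error $\lambda$, and that $\mathcal I$ is finite. The pair (coins, message) is the output of a channel from $\mathcal I$ with $L_i\le M_0$. Lemmas 1 and 2 give, for $\varepsilon\in(0,1)$,
$$\log N_{\lambda+\varepsilon}\le \ell+2\log\ell+O(1),\qquad \ell=\log\frac{M_0\log(4|\mathcal I|)}{\varepsilon^2}.$$
Newman's bound has $\log(|\mathcal I||\mathcal J|)$ in place of $\log|\mathcal I|$. For one-way protocols, the receiver's input set is thus irrelevant.

## III. Transition from functions to tasks with many acceptable answers

When $s=e^{n\kappa}$, Theorem 1 charges an extra rate $\kappa$. Two effects decide whether this charge is necessary.

1. The receiver can base its answer on the particular noise it has seen. A fixed list of sampled outputs may then be unable to imitate the variety of its answers.
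2. The sender can sample a *cleaner* version $U$ of the output and let the receiver add the remaining noise. Describing $U$ costs more than $C$, but the answer depends less on $U$ than on the true output.

The first effect gives a converse and the second gives a better scheme. On the Gaussian channel the two bounds meet.

## IV. Gaussian and binary symmetric channels

The Gaussian channel has output $x+Z$, where $Z\sim\mathcal N(0,I_n)$ and $|x|^2\le nP$. Its capacity is $C=\frac12\log(1+P)$. The binary entropy function is denoted by $h_2$.

**Theorem 2.** Let $\frac1n\log s_n\to\kappa\ge0$ and $\varepsilon\in(0,1)$.

(a) For the Gaussian channel, $\frac1n\log M(W^n,s_n,\varepsilon)$ converges to
$$R(\kappa)=\begin{cases}C+\kappa,&\kappa\le\frac12\log\frac{1+2P}{1+P},\\[4pt] \operatorname{arsinh}\sqrt{P(1-e^{-2\kappa})},&\text{otherwise.}\end{cases}$$

(b) For the BSC with crossover probability $p\in(0,\frac12)$ and $\kappa\le h_2(2p(1-p))-h_2(p)$, it converges to $R(\kappa)=C+\kappa$.

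(c) In both cases, let $\kappa>0$ and $R<R(\kappa)$. There are tasks with at most $s_n$ answers in total that have codes over $W^n$ with error tending to $0$, while every noiseless code with at most $e^{nR}$ messages has error tending to $1$.

As $\kappa\to\infty$, the rate in (a) tends to $\operatorname{arsinh}\sqrt P$, the Wyner common information of a Gaussian input and its output [12]. This limit is about one bit above $C$ for large $P$, and its ratio to $C$ is unbounded as $P\to0$.

The upper bound in (b) is Theorem 1. The lower bounds follow from (1) when $\kappa=0$ and from (c) when $\kappa>0$. We prove the upper bound in (a) in Sections IV-A and IV-B, and part (c) in Sections IV-C and IV-D.

### A. Encoding at the sender

Fix $\sigma\in(0,1)$, $\kappa'>\kappa$ and small $\delta,\varepsilon>0$. Write the channel output as $U$ plus independent Gaussian noise of variance $1-\sigma^2$, where $U=x+\sigma Z'$ and $Z'\sim\mathcal N(0,I_n)$. Corresponding coordinates of $Z$ and $Z'$ have correlation $\sigma$. Define
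$$\Phi(\kappa)=-\tfrac12\log\big(1-\sigma^2(1-e^{-2\kappa})\big).$$

**Lemma 3.** Let $A$ be the answer of a rule applied to $Z$, and let $S$ be a set of at most $e^{n\kappa'}$ answers. Then
$$\Pr\Big\{A\in S,\ \frac{\Pr(A\mid Z')}{\Pr(A)}>e^{n(\Phi(\kappa')+\delta)}\Big\}\to0,$$
uniformly in the rule and in $S$.

*Proof.* See Appendix B.

Let $\mathcal X_0$ be an $\varepsilon$-net of the input ball with $\log|\mathcal X_0|=O(n\log n)$. Moving each input to the net changes the output law by at most $\varepsilon$ in total variation.

Let $W'$ be the channel $x\mapsto U$ on $\mathcal X_0$, and take $Q=\mathcal N(0,(P+\sigma^2)I_n)$. Then
$$\log L_x(U)=\frac n2\log\Big(1+\frac P{\sigma^2}\Big)+\frac{|x+\sigma Z'|^2}{2(P+\sigma^2)}-\frac{|Z'|^2}{2}.$$
The mean of this variable is at most the first term, and its variance is $O(n)$. For large $n$ we may thus take $\log B=\frac n2\log(1+P/\sigma^2)+n\delta$.

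Put $t=e^{n(\Phi(\kappa')+\delta)}$, $s'=\lfloor t/\varepsilon^2\rfloor$ and $k=s'|\mathcal X_0|$. Lemma 1, applied to $W'$ with parameters $s'$ and $k$, gives an encoder $E$ of rate at most
$$\tfrac12\log(1+P/\sigma^2)+\Phi(\kappa')+3\delta.\tag{3}$$

### B. Retuning at the receiver

Let $\pi$ be an $s_n$-sparse game on $\mathcal X_0$, and take an optimal rule for $W^n$. Let $\tilde D(a|u)$ and $p_x(a)$ be the probabilities that it answers $a$, given $U=u$ and given the input $x$, respectively. For large $n$ and each pair $(x,S)$, Lemma 3 gives
$$\Pr\{A\in S,\ \tilde D(A|U)>t\,p_x(A)\}\le\varepsilon.\tag{4}$$

We make the game sparser using the exponential representation of Li and El Gamal [13]. Draw independent unit exponential variables $e_a$, one per answer, and set
$$a(u)=\arg\min_a \frac{e_a}{\tilde D(a|u)},\qquad \mathcal L_x=\{a:\ e_a\le t\,p_x(a)/\varepsilon\}.$$
For each $u$, the answer $a(u)$ has law $\tilde D(\cdot|u)$. The minimum itself is a unit exponential variable, so it exceeds $1/\varepsilon$ with probability at most $\varepsilon$. Moreover, $\mathbb E|\mathcal L_x|\le t/\varepsilon$. We replace $\mathcal L_x$ by the empty set if it has more than $s'$ elements, which happens with probability at most $\varepsilon$. Together with (4), this yields
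$$\Pr\{a(U)\in S\cap\mathcal L_x\}\ge\Pr\{A\in S\}-3\varepsilon.$$

Let $\pi'$ be the law of $(x,S\cap\mathcal L_x)$. It is $s'$-sparse and uses at most $k$ answers. For some realization of the $e_a$,
$$v(E,\pi)\ge v(E,\pi')\ge v(W',\pi')-3\varepsilon\ge v(W^n,\pi)-6\varepsilon.$$
By Lemma 2 and the choice of the net, (3) bounds $\frac1n\log M(W^n,s_n,7\varepsilon)$.

Now let $\delta\to0$ and $\kappa'\to\kappa$. With $q=1-e^{-2\kappa}$ and $z=\sigma^2$, it remains to find the infimum over $z\in(0,1)$ of
$$\frac12\log\frac{z+P}{z(1-qz)}.$$
The derivative has the sign of $qz^2+2qPz-P$.

If $q\le P/(1+2P)$, the infimum is approached as $z\to1$ and equals $C+\kappa$. Otherwise, put $\rho^2=qP/(1+qP)$. The minimum is at $z=P(1/\rho-1)$ and equals
$$\frac12\log\frac{1+\rho}{1-\rho}=\operatorname{arsinh}\sqrt{qP}.$$
This is the upper bound in (a).

### C. Converse: a bound on rectangles

We treat both channels together. Let $\mu$ be the standard Gaussian measure on $\mathbb R^n$ or the uniform measure on $\{\pm1\}^n$, and let $\mu_\Gamma$ denote $\mu$ conditioned on a set $\Gamma$. Define, respectively,
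$$\psi(z)=-\tfrac12\log(1-z)\qquad\text{or}\qquad\psi(z)=\log2-h_2\Big(\frac{1-\sqrt z}2\Big).$$
Both functions are power series in $z$ with positive coefficients. In particular, they are increasing and convex in $z$, and convex in $\log z$.

Let $X\sim\mu$. In the Gaussian case we send $\sqrt{P'}X$ for some $P'<P$ and normalize the output. The output $Y$ then has law $\mu$ and correlation $c$ with $X$ in each coordinate, where $c^2=P'/(1+P')$ or $c=1-2p$.

Obtain $V$ from $Y$ through a second channel of the same kind, with correlation $b\in(0,1)$, and put $\rho=bc$. The mutual informations per letter of $(X,Y)$, $(Y,V)$ and $(X,V)$ are $\psi(c^2)$, $\psi(b^2)$ and $\psi(\rho^2)$. Set
$$\beta_0=\min(b,\sqrt\rho),\qquad J=\psi(\rho^2/\beta_0^2)+\psi(\beta_0^2),$$
$$\kappa_b=\psi(b^2)-\psi(\rho^2),\qquad R_b=J-\psi(\rho^2).$$

The function $\kappa_b$ increases continuously from $0$. For $b\le c$ we have $R_b=\psi(c^2)+\kappa_b$, and $b=c$ gives the thresholds in Theorem 2, with $P'$ in place of $P$. For the Gaussian channel and $b\ge c$, we have
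$$R_b=\tfrac12\log\tfrac{1+\rho}{1-\rho},\qquad \frac{\rho^2}{1-\rho^2}=P'(1-e^{-2\kappa_b}),$$
and $\kappa_b\to\infty$ as $b\to1$. Given $\kappa>0$ and $R<R(\kappa)$, we can therefore choose $P'$ and $b$ with $\kappa_b<\kappa$ and $R_b>R$.

Let $\mathcal T$ be the set of pairs $(x,v)$ for which $|x|^2/n$, $|v|^2/n$ and $\langle x,v\rangle/n$ are within $\delta$ of $1$, $1$ and $\rho$. Then $P_{XV}(\mathcal T)\to1$. The log-likelihood ratio is affine in these three statistics, so for a constant $K_\rho$,
$$\Big|\frac1n\log\frac{dP_{XV}}{d(\mu\times\mu)}-\psi(\rho^2)\Big|\le K_\rho\delta\quad\text{on }\mathcal T.\tag{5}$$

**Lemma 4.** For every $\theta>0$, the following holds for all sufficiently small $\delta$ and all $n$. If
$$(\mu_\Gamma\times\mu_F)(\mathcal T)\ge e^{-n\delta}\quad\text{and}\quad\mu(F)\ge e^{-n(\psi(b^2)+2\delta)},$$
then $\mu(\Gamma)\mu(F)\le e^{-n(J-\theta)}$.

*Proof.* See Appendix C.

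### D. Converse: construction of the task

Choose $\kappa'$ with $\kappa_b<\kappa'<\min(\kappa,\psi(b^2))$, and let $\theta=(R_b-R)/3$. Take $\delta$ so small that Lemma 4 applies, that
$$K_\rho\delta<\theta,\qquad (K_\rho+1)\delta<\kappa'-\kappa_b,$$
and, in the Gaussian case, that $P'(1+\delta)\le P$.

Let $E$ be any encoder with $M\le e^{nR}$ messages, extended arbitrarily to inputs that violate the power constraint. We construct a question on which $E$ fails. All $o(1)$ terms below are uniform in $E$.

*1) Level sets.* For $m\in[M]$ and $0\le l\le\lceil\log(nM)\rceil$, consider
$$\Gamma=\{x:\ e^{-l-1}<E(m|x)\le e^{-l}\},\qquad w_\Gamma=e^{-l}\mu(\Gamma).$$
We discard null sets. There remain at most $e^{nR+o(n)}$ sets, counted with their labels $(m,l)$, and $\sum w_\Gamma\le e$. For any family of answer sets $S(x)$, every rule on $[M]$ has $\mu$-average success probability at most
$$\frac1n+\sum_\Gamma w_\Gamma\max_a\mu_\Gamma\{x:\ a\in S(x)\}.\tag{6}$$

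*2) Expurgation.* Put
$$u_\Gamma(v)=\mu_\Gamma\{x:(x,v)\in\mathcal T\},\qquad F_\Gamma=\{v:\ u_\Gamma(v)\ge e^{-n\delta}\}.$$
Call $\Gamma$ *thick* if $\mu(F_\Gamma)\ge e^{-n(\psi(b^2)+2\delta)}$. For thick $\Gamma$, Lemma 4 and (5) give
$$P_{XV}\big(\mathcal T\cap(\Gamma\times F_\Gamma)\big)\le e^{-n(R_b-2\theta)}.$$
Let $\mathcal T'$ be $\mathcal T$ with all these rectangles removed. Since $R_b-2\theta>R$, we have $P_{XV}(\mathcal T')\to1$.

*3) Answers.* Draw $k=\lceil e^{n\kappa'}\rceil$ bins, each containing $\ell=\lceil e^{n(\psi(b^2)+\delta-\kappa')}\rceil$ independent words from $\mu$. The answers are the bins, and $k\le s_n$ for large $n$. Define
$$S(x)=\{a:\ (x,v)\in\mathcal T'\text{ for some word }v\text{ in bin }a\}.$$

*4) The noisy channel succeeds.* Let $L(y,\cdot)$ be the density of $P_{V|Y=y}$ with respect to $\mu$, and put $B=e^{n(\psi(b^2)+\delta/2)}$. The receiver scans the words, accepts each with probability $L\mathbf 1\{L\le B\}/B$, and outputs the bin of the first accepted word. If no word is accepted, it answers arbitrarily.

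Given $y$, each word is accepted with probability $r/B$, where $r=\Pr\{L\le B\mid Y=y\}\le1$. Averaged over the codebook, the accepted word has density
$$L\mathbf 1\{L\le B\}\,\frac{1-(1-r/B)^{k\ell}}{r}\ \ge\ L\mathbf 1\{L\le B\}\,(1-e^{-k\ell/B}),$$
by concavity of the numerator in $r$. The average success probability is therefore at least
$$(1-e^{-k\ell/B})\,\Pr\{(X,V)\in\mathcal T',\ L(Y,V)\le B\}\to1.$$

*5) The encoder $E$ fails.* Fix $\Gamma$. We bound $\mu_\Gamma\{x:a\in S(x)\}$ by summing over the words in bin $a$.

If $\Gamma$ is thick, the words in $F_\Gamma$ contribute nothing, by the definition of $\mathcal T'$. If it is not thick, the codebook meets $F_\Gamma$ with probability at most $k\ell\,\mu(F_\Gamma)=O(e^{-n\delta})$.

The remaining words of a bin contribute at most $\sum_v u_\Gamma(v)\mathbf 1\{v\notin F_\Gamma\}$. This is a sum of independent variables in $[0,e^{-n\delta}]$. By (5), its mean is at most
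$$\ell\, e^{-n(\psi(\rho^2)-K_\rho\delta)}\le2e^{-n(\kappa'-\kappa_b-(K_\rho+1)\delta)},$$
which is exponentially small. By the Chernoff bound, the sum exceeds $1/n$ with probability at most $\exp(-e^{n\delta}/(2n))$. A union bound over the $k$ bins shows that the expectation of (6) is $o(1)$.

*6) One task for all encoders.* By steps 4 and 5, there is a sequence $\eta_n\to0$, independent of $E$, with the following property. For some codebook, both (6) and the average failure probability over $W^n$ are at most $\eta_n$.

Define a task whose inputs are the channel inputs $x$. Its questions are all pairs consisting of a $k$-ary rule $D$ and a family of answer sets $S(\cdot)$. An input $x$ is admissible for this question if $D$ answers within $S(x)$ with probability at least $1-\sqrt{\eta_n}$ when $x$ is sent. Sending $x$ and applying $D$ solves the task over $W^n$ with error $\sqrt{\eta_n}$.

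Given a noiseless code with encoder $E$, ask the question constructed above. By Markov's inequality, the admissible inputs have measure at least $1-\sqrt{\eta_n}$. They satisfy the power constraint, because $S(x)$ is nonempty for them. By (6), one of them receives an acceptable answer with probability at most $\eta_n/(1-\sqrt{\eta_n})$. This proves (c) and completes the proof of Theorem 2. ∎

## V. Conclusion

We compared a noisy channel with a noiseless one over all one-way tasks, without common randomness. For every family of functions, and more generally for subexponential ambiguity, the channel is worth its Shannon capacity. For exponential ambiguity it can be worth more, and we determined the exact rate for the Gaussian channel and, below a threshold, for the BSC. The rate for the BSC beyond that threshold and for general discrete channels at $\kappa>0$ remains open. Our encoders and rules are not explicit, and efficient constructions are another direction for future work.

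## Appendix A: Proof of Lemma 1

Sampling points to preserve $L_1$-type functionals is the method behind the embedding theorems of [14], [15]. We combine it with Maurey's empirical approximation [16] and chaining. The symmetrization and maximal inequalities used below are standard [17]. The letter $K$ denotes absolute constants.

Label the answers by $[k]$. Let $\Theta$ be the set of pairs $(x,S)$ with $|S|\le s$ or $S=[k]$, so that $\log(2|\Theta|)\le2\Lambda$. Put $f_x=L_x\mathbf 1\{L_x\le B\}$. For a distribution $\pi$ on $\Theta$, define
$$\varphi_\pi(y)=\max_a\sum_{(x,S)}\pi(x,S)\,\mathbf 1\{a\in S\}\,f_x(y).$$
Without truncation, the $Q$-integral of this function is $v(W,\pi)$. Hence $Q\varphi_\pi\ge v(W,\pi)-\varepsilon$.

Draw $y_1,\dots,y_M$ independently from $Q$, let $Q_M$ be their empirical measure, and put
$$\Delta=\sup_\pi|Q_M\varphi_\pi-Q\varphi_\pi|,\qquad\beta=\max_xQ_Mf_x.$$
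Each $f_x$ is itself of the form $\varphi_\pi$, so $\beta\le1+\Delta$. We show that $\mathbb E\Delta\le\varepsilon$.

Fix the sample, a distribution $\pi$ and an integer $t$. Let $\pi_t$ be the empirical distribution of $t$ independent draws $(x_l,S_l)$ from $\pi$. For each $y$, symmetrization and the maximal inequality for $k$ Rademacher sums give
$$\mathbb E|\varphi_{\pi_t}(y)-\varphi_\pi(y)|^2\le\frac{K\log(2k)}{t^2}\,\mathbb E\sum_{l=1}^tf_{x_l}(y)^2\le\frac{KB\log(2k)}t\sum_{(x,S)}\pi(x,S)f_x(y).$$
Averaging over $Q_M$, we find a realization with
$$\|\varphi_{\pi_t}-\varphi_\pi\|^2_{L_2(Q_M)}\le K\beta B\log(2k)/t.\tag{7}$$
There are at most $|\Theta|^t$ possible distributions $\pi_t$.

Choose such approximations for $t=2^l$, $0\le l\le l^*=\lceil\log_2M\rceil$, and write
$$\varphi_\pi=\varphi_{\pi_1}+\sum_{l=1}^{l^*}\big(\varphi_{\pi_{2^l}}-\varphi_{\pi_{2^{l-1}}}\big)+\big(\varphi_\pi-\varphi_{\pi_{2^{l^*}}}\big).$$
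As $\pi$ varies, the first term ranges over at most $|\Theta|$ functions of norm at most $\sqrt{\beta B}$. By (7), the $l$th difference ranges over at most $|\Theta|^{2^{l+1}}$ functions of norm at most $K\sqrt{\beta B\log(2k)/2^l}$.

For independent uniform signs $\zeta_m$ and a finite class $\mathcal H$,
$$\mathbb E\max_{g\in\mathcal H}\Big|\frac1M\sum_m\zeta_mg(y_m)\Big|\le\max_{g\in\mathcal H}\|g\|_{L_2(Q_M)}\sqrt{\frac{2\log(2|\mathcal H|)}M}.$$
Thus the first term and each difference contribute at most $K\sqrt{\beta B\Lambda\log(2k)/M}$ to the Rademacher average of the class $\{\varphi_\pi\}$. The remainder obeys the same bound, by (7) and the Cauchy–Schwarz inequality. Symmetrization now gives
$$\mathbb E\Delta\le K(\log M)\sqrt{\frac{B\Lambda\log(2k)}M}\ \mathbb E\sqrt\beta\ \le\ \frac\varepsilon2\sqrt{1+\mathbb E\Delta},$$
if $K_0$ in (2) is large enough. Since $\Delta\le B$ is finite, it follows that $\mathbb E\Delta\le\varepsilon$.

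Fix a sample with $\Delta\le\varepsilon$, and set
$$E(m|x)=\frac{f_x(y_m)}{(1+\varepsilon)M},\qquad m\in[M].$$
These numbers sum to at most one, because $\beta\le1+\varepsilon$. The remaining mass goes to the symbol $M+1$. Choosing the best answer for each $m$ gives
$$v(E,\pi)\ge\frac{Q_M\varphi_\pi}{1+\varepsilon}\ge\frac{v(W,\pi)-2\varepsilon}{1+\varepsilon}\ge v(W,\pi)-3\varepsilon.\qquad∎$$

## Appendix B: Proof of Lemma 3

Write $Z'=\sigma Z+\tau Z''$, where $\tau^2=1-\sigma^2$ and $Z''$ is standard Gaussian and independent of $(Z,A)$. Let $\gamma$ be the standard Gaussian density, $g_a$ the density of $Z'$ given $A=a$, and $h_0=\frac n2\log(2\pi e)$. The ratio in the lemma equals $g_A(Z')/\gamma(Z')$. Put
$$\xi=-\log g_A(Z'),\qquad\bar\xi=\mathbb E[\xi\mid Z,A].$$

Each $g_a$ is a convolution with $\mathcal N(0,\tau^2I_n)$, so its Fisher information is at most $n/\tau^2$. The Gaussian Poincaré inequality [17], applied in $Z''$, gives
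$$\mathbb E(\xi-\bar\xi)^2\le\tau^2\,\mathbb E|\nabla\log g_A(Z')|^2\le n.$$
Also, $-\log\gamma(Z')$ has mean $h_0$ and variance $n/2$. By Chebyshev's inequality, it suffices to show that the event
$$\mathcal E=\{A\in S,\ \bar\xi<h_0-n(\Phi(\kappa')+\delta/2)\}$$
has vanishing probability.

Suppose that $\Pr(\mathcal E)\ge\theta$ for a fixed $\theta>0$, and condition on $\mathcal E$ from now on. The event depends only on $(Z,A)$, so $Z''$ remains standard Gaussian and independent of this pair. The joint density of $(Z,A)$ is at most $\gamma/\theta$. The Cauchy–Schwarz inequality gives $\mathbb E|Z|^2\ge n-\sqrt{2n/\theta}$, and $H(A)\le n\kappa'$ because $A\in S$. Therefore
$$h(Z|A)\ge\mathbb E[-\log\gamma(Z)]+\log\theta-H(A)\ge h_0-n\kappa'-o(n).$$

The conditional entropy power inequality [18] states that
$$e^{2h(Z'|A)/n}\ge\sigma^2e^{2h(Z|A)/n}+2\pi e\,\tau^2.$$
Hence $h(Z'|A)\ge h_0-n\Phi(\kappa')-o(n)$. Since each $g_a$ is a probability density, $\mathbb E\bar\xi=\mathbb E\xi\ge h(Z'|A)$. This contradicts the definition of $\mathcal E$ once $n$ exceeds a bound that does not depend on the rule or on $S$. ∎

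## Appendix C: Proof of Lemma 4

Suppose that there is a sequence of counterexamples with $\delta\to0$. For each of them, let $(X,V)$ now have the law $\mu_\Gamma\times\mu_F$ conditioned on $\mathcal T$. Then
$$I(X;V)+D(P_X\|\mu_\Gamma)+D(P_V\|\mu_F)=D(P_{XV}\|\mu_\Gamma\times\mu_F)\le n\delta.$$

We condition on a few extra samples, as in correlation rounding [19]. Let $r=\lceil\delta^{-1/2}\rceil$, and let $\Omega=(V_1,\dots,V_r)$ be such that $V,V_1,\dots,V_r$ are independent and identically distributed given $X$. Then $I(V;\Omega)\le I(X;\Omega)\le rn\delta$. Consequently,
$$D(P_{X|\Omega}\|\mu\,|\,P_\Omega)\le-\log\mu(\Gamma)+(r+1)n\delta,\tag{8}$$
and the same bound holds with $(V,F)$ in place of $(X,\Gamma)$.

Define $\alpha,\beta\ge0$ by
$$n\alpha^2=\mathbb E\big|\mathbb E[X|\Omega]\big|^2,\qquad n\beta^2=\mathbb E\big|\mathbb E[V|\Omega]\big|^2.$$
Put $V^*=\mathbb E[V|X]$. The average of the $V_l$ approximates $V^*$ with mean square error at most $n(1+\delta)/r$. The best approximation by a function of $\Omega$ is $\mathbb E[V^*|\Omega]=\mathbb E[V|\Omega]$, so it does at least as well. By the Cauchy–Schwarz inequality,
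$$n(\rho-\delta)\le\mathbb E\langle X,V^*\rangle\le\mathbb E\big\langle X,\mathbb E[V|\Omega]\big\rangle+\frac{n(1+\delta)}{\sqrt r}\le n\alpha\beta+\frac{n(1+\delta)}{\sqrt r}.\tag{9}$$

In the binary case, subadditivity of entropy and convexity of $\psi$ show that the left side of (8) is at least $n\psi(\alpha^2)$. In the Gaussian case, put $z=\mathbb E|X|^2/n\in[1-\delta,1+\delta]$. The maximum entropy bound shows that the left side of (8) is at least
$$\tfrac n2\big(z-1-\log(z-\alpha^2)\big).$$
The same bounds hold for $V$ with $\beta$ in place of $\alpha$.

Pass to a subsequence along which $\alpha$ and $\beta$ converge, and use the same letters for their limits in $[0,1]$. Since $r\delta\to0$, we obtain
$$\liminf\frac{-\log\mu(\Gamma)}n\ge\psi(\alpha^2),\qquad\liminf\frac{-\log\mu(F)}n\ge\psi(\beta^2),$$
with $\psi(1)=\infty$ in the Gaussian case. The hypothesis on $\mu(F)$ forces $\beta\le b$, and (9) gives $\alpha\beta\ge\rho$.

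The function $\psi(\rho^2/\beta^2)+\psi(\beta^2)$ is convex in $\log\beta$ and symmetric about $\log\sqrt\rho$. Its minimum over $\rho\le\beta\le b$ is therefore attained at $\beta_0$ and equals $J$. Thus
$$\liminf\frac{-\log\big(\mu(\Gamma)\mu(F)\big)}n\ge J,$$
which contradicts the choice of the sequence. ∎
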